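\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Markov property and curvature]{The Markov property of L\'evy's Brownian motion and of exponential fields on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

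\begin{abstract}
L\'evy's Brownian motion is a Markov field on odd-dimensional spaces of constant curvature, by the work of McKean and Molchan. We study the converse, both for this field and for the Gaussian fields with covariance proportional to $e^{-\kappa d}$, where $d$ is the geodesic distance. None of these fields is Markov on any manifold of even dimension. On three-manifolds, and on conformally flat or locally symmetric manifolds of any odd dimension, the Markov property of a single one of them forces constant curvature. In dimension five, three values of $\kappa$ suffice.

For the exponential fields the converse is false in general. For every $k\ge1$ we exhibit a homogeneous, non-symmetric manifold of dimension $4k+3$ on which the field is Markov for exactly $k$ values of $\kappa$, and we show that these $k$ fields exist on the whole manifold.
\end{abstract}

\maketitle

\section{Introduction}

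\subsection{Background and motivation}
A Riemannian distance $d$ gives rise to two basic Gaussian models. One is L\'evy's Brownian motion, defined by $\E|X(x)-X(y)|^2=d(x,y)$. The other is its stationary counterpart, whose covariance is proportional to $e^{-\kappa d(x,y)}$. On the line these are the Wiener and Ornstein--Uhlenbeck processes, and both are Markov.

In several variables the Markov property depends on the dimension. L\'evy~\cite{Levy56} conjectured, and McKean~\cite{McKean} proved, that Brownian motion indexed by $\R^n$ is Markov precisely when $n$ is odd. Molchan~\cite{Molchan67} and Pitt~\cite{Pitt} explained this by showing that the covariance is then inverted by a differential operator; see~\cite{Kunsch,Rozanov} for the general theory. Gangolli~\cite{Gangolli} developed L\'evy's construction on homogeneous spaces, and Molchan~\cite{Molchan75} extended the analysis of the Markov property to spaces of constant curvature.

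These results leave the following question open.
\begin{quote}
\emph{Can L\'evy's Brownian motion, or a field with exponential covariance, be Markov on a Riemannian manifold which is not an odd-dimensional space of constant curvature?}
\end{quote}
Later work on manifolds has mainly addressed the existence of the fields, see~\cite{FH,BMS} and, for a recent account, \cite{AH}. We are not aware of an earlier result which derives a restriction on the curvature from their Markov property, or of a Markov example with non-constant curvature.

The question also matters in spatial statistics. There one specifies a model either by a covariance depending only on the distance, or by a differential operator, which leads to sparse computations~\cite{LRL}. Bolin, Simas and Wallin~\cite{BSW} showed that isotropy and the Markov property are in general incompatible on metric graphs. The radiality of Whittle--Mat\'ern covariances on closed manifolds is studied in~\cite{Radial}.

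\subsection{Contributions}
We regard L\'evy's Brownian motion as the case $\kappa=0$. For a manifold $M$ of dimension $n\geq 2$, let $\cK(M)$ be the set of $\kappa\ge0$ for which the corresponding field exists and is Markov near every point, see Definition~\ref{def:markov}. For odd $n$ and constant curvature one has $\cK(M)=[0,\infty)$; we include a proof in Proposition~\ref{prop:spaceform}. Our results are the following.
\begin{enumerate}
\item If $n$ is even, then $\cK(M)=\emptyset$ (Theorem~\ref{thm:necessary}).
\item If $M$ is three-dimensional, conformally flat or locally symmetric, and its curvature is not constant, then $\cK(M)=\emptyset$ (Theorem~\ref{thm:rigid}).
\item If $n=5$ and the curvature is not constant, then $\cK(M)$ has at most two elements (Theorem~\ref{thm:five}).
\item For the Damek--Ricci space $M_k$ of dimension $4k+3$ built on the complex Heisenberg group,
\[
\cK(M_k)=\Bigl\{\frac{k(k+1)}{i}-i : i=1,\dots,k\Bigr\},
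\]
and these $k$ fields exist and are Markov on all of $M_k$ (Theorem~\ref{thm:DR}).
\end{enumerate}
Thus the answer to the question is no in all dimensions $n\le4$ and in all even dimensions, whereas for exponential covariances it is yes in the dimensions $7,11,15,\dots$. We do not obtain a classification in every dimension. In particular, for L\'evy's Brownian motion on general manifolds of odd dimension $n\ge5$ the question remains open.

The passage from the Markov property to a differential operator follows the principle of~\cite{Molchan67,Pitt}. We then use Hadamard's transport equations~\cite{Hadamard}, which become ordinary differential equations of higher order when the characteristics are multiple~\cite{Chazarain}. They imply that the square root of a Jacobi determinant is a finite sum of products $f(s)g(t)$ along complex null geodesics. The rigidity theorems follow from this by algebraic arguments. The examples come from a cancellation between two exponential kernels on real hyperbolic space.

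\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation and recalls the behavior of the distance near the diagonal. Section~\ref{sec:markov} relates the Markov property to differential operators and treats constant curvature. The rigidity theorems are proved in Section~\ref{sec:rigid}, and the examples are constructed in Section~\ref{sec:DR}. Appendix~\ref{app} contains three lemmas on power series.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $M$ is a smooth, connected, complete Riemannian manifold of dimension $n\ge2$, and
\[
m:=\tfrac12(n+1).
\]
Completeness is only a convenience, since a small ball of any Riemannian manifold is isometric to a ball in a complete one. Integrals and Dirac masses refer to the Riemannian volume, and $\Delta=\operatorname{div}\nabla$. We write $H^p$ for the $L^2$-Sobolev spaces, with norms $\|\cdot\|_p$ on fixed compact sets. The letter $V$ denotes a small strongly convex ball. Differential operators have smooth coefficients and act on the second variable of a function of $(x,y)$.

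The \emph{rank} $\rk u$ of a formal series $u=\sum_i u_i(s)t^i\in\C[[s,t]]$ is the dimension of the span of the $u_i$. It is finite if and only if $u\in\C[[s]]\otimes\C[[t]]$. If $u$ is annihilated by a nonzero operator $\sum_{j\le N}b_j(s)\partial_s^j$ with $b_j\in\C[[s]]$, then so is each $u_i$, and hence $\rk u\le N$.

We abbreviate $\sigma:=s-t$. For a square matrix $R$ over $\C[[s]]$, let $J_R(s,t)$ be the formal solution of
\[
\partial_s^2J_R+R(s)J_R=0,\qquad J_R(t,t)=0,\qquad \partial_sJ_R(t,t)=I.
\]
For a scalar $q\in\C[[s]]$ we write $j_q$ instead of $J_q$.

\subsection{The distance near the diagonal}
The function $\Gamma:=d^2$ is smooth on $V\times V$. Let $\Theta(x,y)$ be the Jacobian of $\exp_x$ at $\exp_x^{-1}y$. It is smooth and symmetric, $\Theta=1+O(d^2)$, and
\begin{equation}\label{eq:Gamma}
|\nabla\Gamma|^2=4\Gamma,\qquad \Delta\Gamma=2n+\langle\nabla\Gamma,\nabla\log\Theta\rangle,
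\end{equation}
see~\cite[Chapter~6]{Besse}.

Fix $x_0\in V$ and let $\gamma(s)=\exp_{x_0}(sv)$. For a smooth function $a$ on $V\times V$, let $a_v(s,t)$ be the Taylor series of $a(\gamma(t),\gamma(s))$ at $s=t=0$. Let $R_v(s)$ be the Taylor series of the Jacobi operator $R(\,\cdot\,,\gamma')\gamma'$ in a parallel orthonormal frame. Then
\begin{equation}\label{eq:along}
\Gamma_v=\sigma^2\langle v,v\rangle,\qquad \nabla\Gamma(\gamma(t),\gamma(s))=2\sigma\gamma'(s),\qquad \Theta_v=\det(J_{R_v}/\sigma).
\end{equation}
All Taylor coefficients here are polynomials in $v$. The series are therefore defined for $v\in T_{x_0}M\otimes\C$, and identities between them remain valid, with $\langle\cdot,\cdot\rangle$ extended bilinearly. No analyticity of the metric is needed. We call $v\neq0$ \emph{null} if $\langle v,v\rangle=0$.

The matrix $R_v(s)$ is symmetric and annihilates $v$, so its range lies in $v^\perp$. If $v$ is a real unit vector, let $R_v^\perp$ be its restriction to $v^\perp$, of size $n-1$. If $v$ is null, let $R_v^\perp$ be the induced map on $v^\perp/\C v$, of size $n-2$; in this case $R_v$ is block triangular with diagonal blocks $0,R_v^\perp,0$. For odd $n$ we define
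\[
u_v:=\sigma^{m-1}\Theta_v^{1/2}\in\C[[s,t]].
\]
By~\eqref{eq:along},
\begin{equation}\label{eq:square}
u_v^2=\det J_{R_v^\perp}\quad\text{for unit }v,\qquad
u_v^2=\sigma\det J_{R_v^\perp}\quad\text{for null }v.
\end{equation}

\subsection{Distance kernels as pseudodifferential operators}\label{sub:psido}
Put
\[
k_\kappa:=\frac{e^{-\kappa d}}{2\kappa}\quad(\kappa\ne0),\qquad k_0:=-\frac d2,
\]
and let $K_\kappa$ be the integral operator on $V$ with kernel $k_\kappa$. Modulo smooth functions, $k_\kappa$ equals $-\frac12\sum_{j\ge0}\kappa^{2j}d^{2j+1}/(2j+1)!$. Each kernel $d^{2j+1}$ has, in coordinates, an expansion in homogeneous functions of $x-y$ whose leading term is Euclidean. Hence $K_\kappa$ is a classical pseudodifferential operator, with an asymptotic expansion $K_\kappa\sim\sum_j\kappa^{2j}K^{(j)}$ in which $K^{(j)}$ has order $-2m-2j$ and does not depend on $\kappa$. See~\cite[Chapter~7]{Taylor} for the calculus and~\cite{GGL} for a detailed study of these operators.

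The Euclidean Fourier transform of $e^{-\kappa|x|}/(2\kappa)$ determines the principal symbols. As power series in $\kappa^2$,
\begin{equation}\label{eq:symbol}
\sum_{j\ge0}\kappa^{2j}\sym K^{(j)}=c_n(|\xi|^2+\kappa^2)^{-m},
\end{equation}
where $c_n>0$ depends only on $n$. In particular, $K_\kappa$ is elliptic with principal symbol $c_n|\xi|^{-2m}$.

\section{The Markov property and differential operators}\label{sec:markov}

\subsection{Definitions}
\begin{definition}
Let $U\subseteq M$ be open and $\kappa\ge0$. A \emph{$\kappa$-field} on $U$ is a centered Gaussian field $(X(x))_{x\in U}$ with covariance $C_\kappa$, where $C_\kappa:=k_\kappa$ for $\kappa>0$ and
\[
C_0(x,y):=\tfrac12\bigl(d(x,o)+d(y,o)-d(x,y)\bigr)
\]
for some root $o\in M$.
\end{definition}

\begin{definition}\label{def:markov}
A field $X$ on $U$ is \emph{Markov} if, for every open $D$ with compact closure in $U$ and every open $N$ with $\partial D\subseteq N\subseteq U$, the restrictions $X|_D$ and $X|_{U\setminus D}$ are conditionally independent given $X|_N$. We denote by $\cK(M)$ the set of all $\kappa\ge0$ such that every point of $M$ has a neighborhood carrying a Markov $\kappa$-field.
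\end{definition}

The Markov property passes to open subsets of $U$. Let $\cH(A)$ be the closed span of $\{X(x):x\in A\}$ in $L^2(\Omega)$. Since $X$ is Gaussian, the conditional independence in Definition~\ref{def:markov} is equivalent to
\begin{equation}\label{eq:split}
\cH(D\cup N)\ominus\cH(N)\ \perp\ \cH(U\setminus D).
\end{equation}
A $\kappa$-field is mean-square continuous. Thus $X(f):=\int fX$ is defined for $f\in C_c^\infty(U)$, and for open $A$ the variables $X(f)$ with $f\in C_c^\infty(A)$ are dense in $\cH(A)$.

\subsection{Characterization of Markov fields}
\begin{lemma}\label{lem:norm}
Let $X$ be a $\kappa$-field on $U$.
\begin{enumerate}
\item[(a)] For $f$ supported in a fixed compact subset of $U$ we have $\|X(f)\|_{L^2(\Omega)}\le C\|f\|_{-m}$. Hence $X(f)$ is defined for compactly supported $f\in H^{-m}$.
\item[(b)] Let $x_0\in U$, with $x_0\neq o$ if $\kappa=0$. There is a ball $V$ about $x_0$ such that $\|f\|_{-m}\le C\|X(f)\|_{L^2(\Omega)}$ for all $f\in H^{-m}$ supported in $\overline V$.
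\end{enumerate}
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $f$ is supported in a small ball. The variance of $X(f)$ is $\langle K_\kappa f,f\rangle$ if $\kappa>0$, and also if $\kappa=0$ and $\int f=0$. For $\kappa=0$ we reduce to this case by subtracting $(\int f)\psi$, where $\psi$ is a fixed test function of integral one, and we note that $|\int f|\le C\|f\|_{-m-1/2}$. Since $K_\kappa$ has order $-2m$, (a) follows. G\aa rding's inequality gives
\begin{equation}\label{eq:garding}
\|f\|_{-m}\le C\|X(f)\|_{L^2(\Omega)}+C\|f\|_{-m-1/2}.
\end{equation}

If (b) fails, there are $f_i$ with supports shrinking to $x_0$, $\|f_i\|_{-m}=1$ and $X(f_i)\to0$. A subsequence converges weakly in $H^{-m}$ and strongly in $H^{-m-1/2}$ to some $f$. We have $X(f)=0$, and $f\ne0$ by~\eqref{eq:garding}. As $f$ is supported at $x_0$ and $n/2<m<n/2+1$, it is a multiple of $\delta_{x_0}$. Hence $X(x_0)=0$, which contradicts $C_\kappa(x_0,x_0)>0$.
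\end{proof}

\begin{theorem}\label{thm:necessary}
Let $X$ be a Markov $\kappa$-field on a nonempty open set $U$. Then $n$ is odd. Moreover, every point of an open dense subset of $U$ lies in a ball $V$ on which there is a differential operator $P$ of order $2m$ with
\begin{equation}\label{eq:green}
Pk_\kappa(x,\cdot)=\delta_x,\qquad x\in V.
\end{equation}
If $\kappa=0$, then $P1=0$. If $\kappa>0$, then the smooth function $P\cosh(\kappa d)$ vanishes to infinite order on the diagonal.
\end{theorem}

\begin{proof}
If $\kappa=0$, we remove from $U$ the root and its cut locus, a closed nowhere dense set, so that $d(o,\cdot)$ is smooth. Let $V$ be as in Lemma~\ref{lem:norm}(b). For open $A\subseteq V$, each element of $\cH(A)$ is then of the form $X(f)$ for a unique $f\in H^{-m}$ supported in $\overline V$, and $\supp f\subseteq\overline A$.

\textbf{Step 1: Locality.} Let $\phi\in C_c^\infty(V)$. The functional $X(f)\mapsto\int f\phi$ is bounded on $\cH(V)$. It is therefore represented by an element $X(T\phi)\in\cH(V)$, which depends linearly on $\phi$ and satisfies
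\begin{equation}\label{eq:dual}
\E[X(T\phi)X(x)]=\phi(x),\qquad x\in V.
\end{equation}
Choose open sets with $\supp\phi\subseteq D\Subset G\Subset V$ and put $N:=G\setminus\supp\phi$. By~\eqref{eq:split},
\[
\cH(V)=\bigl(\cH(G)\ominus\cH(N)\bigr)\oplus\cH(V\setminus\supp\phi).
\]
By~\eqref{eq:dual}, $X(T\phi)$ is orthogonal to the second summand, so it lies in $\cH(G)$. Since $G$ was arbitrary, $\supp T\phi\subseteq\supp\phi$.

The left-hand side of~\eqref{eq:dual} differs from $K_\kappa T\phi$ by a smooth function. Thus $T\phi$ is smooth, by elliptic regularity. By Peetre's theorem~\cite{Peetre}, a linear map on test functions which does not enlarge supports is locally a differential operator. After shrinking $V$, we let $P$ be the transpose of $T$. Then~\eqref{eq:dual} reads $PC_\kappa(x,\cdot)=\delta_x$.

\textbf{Step 2: Parity.} Suppose that $a,b$ are smooth near $y$ and $a=d(\cdot,y)^{p}\,b$ with $p$ odd. Then $b$ vanishes to infinite order at $y$. Indeed, let $b_l$ be its first nonzero Taylor term in normal coordinates at $y$. The first term of $a$ would be $|x|^{p}b_l(x)$, which has degree $p+l$ and parity $(-1)^l$, and so is not a polynomial.

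If $h$ is smooth on $V\times V$, then off the diagonal $P(d\cdot h)$ is a smooth function divided by an odd power of $d$. For $\kappa>0$ we have $P\cosh(\kappa d)=P\sinh(\kappa d)$ off the diagonal, and $\sinh(\kappa d)/d$ is smooth. This proves the last assertion. For $\kappa=0$ we have, for $x\ne y$,
\[
(Pd)(x,y)=d(x,o)\,(P1)(y)+(Pd)(o,y).
\]
The right-hand side is smooth in $x$, so it vanishes to infinite order at $x=y$. Its gradient gives $P1=0$, and then its value gives $Pd(o,\cdot)=0$. Hence~\eqref{eq:green} holds in both cases.

\textbf{Step 3: Order.} By~\eqref{eq:green}, $PK_\kappa$ is the identity. Since $K_\kappa$ is elliptic, $P$ has order $2m=n+1$ and principal symbol $c_n^{-1}|\xi|^{n+1}$. This is a polynomial only if $n$ is odd.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $X$ be a $\kappa$-field on $U$. If there is a differential operator $P$ of order $2m$ on $U$ with $PC_\kappa(x,\cdot)=\delta_x$ for all $x\in U$, then $X$ is Markov.
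\end{proposition}

\begin{proof}
Let $\eta\in\cH(D\cup N)\ominus\cH(N)$ and $h(x):=\E[\eta X(x)]$. The function $h$ is continuous, vanishes on $N$, and belongs to $H^m_{\rm loc}(U)$ by Lemma~\ref{lem:norm}(a). Choose $\chi\in C_c^\infty(D)$ equal to one on the compact set $D\setminus N$. Let $\phi_i\to\chi h$ in $H^m$, where the $\phi_i$ are smooth and supported in a fixed compact subset of $D$.

With $T$ the transpose of $P$, we have $\E[X(T\phi_i)X(x)]=\phi_i(x)$. By Lemma~\ref{lem:norm}(a), $X(T\phi_i)$ converges to some $\eta_1\in\cH(D)$, and $\E[\eta_1X(\cdot)]=\chi h$. Since $h=\chi h$ on $D\cup N$, the element $\eta-\eta_1$ of $\cH(D\cup N)$ is orthogonal to this space. Thus $\eta=\eta_1$, so that $h=\chi h$ vanishes on $U\setminus D$. This is~\eqref{eq:split}.
\end{proof}

\subsection{Constant curvature}\label{sub:spaceform}
Let $n$ be odd. The next result is due to McKean and Molchan for $\kappa=0$, and is classical in the flat case. We give a proof because its formulas are needed in Section~\ref{sec:DR}.

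\begin{proposition}\label{prop:spaceform}
Let $U$ be $\R^n$, a hyperbolic space or an open hemisphere; if $\kappa=0$, choose a root in $U$ and remove it. Then the $\kappa$-field on $U$ exists and is Markov. Consequently, $\cK(M)=[0,\infty)$ if $M$ has odd dimension and constant curvature.
\end{proposition}

\begin{proof}
On these spaces $d$ is conditionally negative definite, see~\cite{Gangolli,FH}. By Schoenberg's theorem, all the kernels $C_\kappa$ are positive semidefinite.

Consider $\Hy^n$ with curvature $-1$, and let $\Lambda_0:=-\Delta-(m-1)^2$. On radial functions, $\Delta=\partial_r^2+(n-1)\coth r\,\partial_r$. The operator $\cS:=-(\sinh r)^{-1}\partial_r$ intertwines the radial parts of $\Lambda_0$ in consecutive odd dimensions, as one checks in the variable $\cosh r$. Hence
\begin{equation}\label{eq:shift}
\Lambda_0\cS^{m-1}=\cS^{m-1}(-\partial_r^2).
\end{equation}
For $\mu\ne\pm1$ we have $2e^{-\mu r}=\cS\bigl(e^{-(\mu-1)r}/(\mu-1)-e^{-(\mu+1)r}/(\mu+1)\bigr)$. By iteration, for $\mu\in\R\setminus\mathbb Z$,
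\begin{equation}\label{eq:span}
e^{-\mu r}\in\cS^{m-1}\operatorname{span}\{e^{-(\mu+m-1-2j)r}:0\le j\le m-1\}.
\end{equation}
Define the polynomial
\[
p_\mu(\lambda):=\prod_{j=0}^{m-1}\bigl(\lambda+(\mu+m-1-2j)^2\bigr).
\]
By~\eqref{eq:shift}, \eqref{eq:span} and continuity, $p_\mu(\Lambda_0)e^{-\mu r}=0$ for $r>0$ and all real $\mu$. Since $p_\mu$ is even in $\mu$, it follows that $p_0(\Lambda_0)$ annihilates $1$ and $r$.

The operator $p_\mu(\Lambda_0)K_\mu$ has order zero, and its kernel is supported on the diagonal. It is therefore multiplication by its principal symbol $c_n$. In particular,
\begin{equation}\label{eq:hyp}
p_\mu(\Lambda_0)e^{-\mu r}=2\mu c_n\delta\quad\text{on }\Hy^n,\qquad\mu\in\R,
\end{equation}
and Proposition~\ref{prop:sufficient} applies with $P=c_n^{-1}p_\kappa(\Lambda_0)$.

For curvature $-b^2$, scaling shows that $e^{-\kappa r}$ is annihilated for $r>0$ by
\[
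\prod_{j=0}^{m-1}\bigl(-\Delta-b^2(m-1)^2+(\kappa+b(m-1-2j))^2\bigr),
\]
where now $\Delta=\partial_r^2+(n-1)b\coth(br)\partial_r$. This product is a real polynomial in $\Delta$, $b^2$ and $\kappa^2$. The identity extends analytically to $b=0$ and to imaginary $b$ with $|b|r<\pi$, and the preceding argument applies again.
\end{proof}

\section{Rigidity}\label{sec:rigid}
In view of Theorem~\ref{thm:necessary}, we assume in the proofs of this section that $n\ge3$ is odd, so that $m$ is an integer.

\subsection{Main results}
\begin{theorem}\label{thm:rigid}
Suppose that $M$ is three-dimensional, conformally flat or locally symmetric. If $\cK(M)\neq\emptyset$, then $M$ has constant curvature.
\end{theorem}

Together with Theorem~\ref{thm:necessary} and Proposition~\ref{prop:spaceform}, this gives the classification in low dimensions.

\begin{corollary}
Let $2\le n\le4$ and $\kappa\ge0$. Then $\kappa\in\cK(M)$ if and only if $n=3$ and $M$ has constant curvature.
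\end{corollary}

\begin{theorem}\label{thm:five}
If $n=5$ and $\cK(M)$ has at least three elements, then $M$ has constant curvature.
\end{theorem}

Both theorems rest on a bound for the rank of $u_v$. One Markov field gives this bound in null directions, and $m$ Markov fields give it in real directions.

\begin{proposition}\label{prop:null}
If $\cK(M)\ne\emptyset$, then there is a dense set of points $x_0\in M$ at which $\rk u_v\le m$ for all null vectors $v$.
\end{proposition}

\begin{proposition}\label{prop:real}
If $\cK(M)$ has at least $m$ elements, then there is a dense set of points $x_0\in M$ at which $\rk u_v\le m$ for all real unit vectors $v$.
\end{proposition}

\subsection{Proofs}
The condition $\rk u_v\le m$ means that all minors of size $m+1$ of the coefficient matrix vanish, so it is closed in $v$. It therefore suffices to verify it for a dense set of directions.

\begin{proof}[Proof of Proposition~\ref{prop:null}]
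Let $\kappa\in\cK(M)$. Every nonempty open set contains a ball $V$ with an operator $P$ as in Theorem~\ref{thm:necessary}. Put $F_0:=\sinh(\kappa d)/\kappa$, or $F_0:=d$ if $\kappa=0$. Then $F_0=\Gamma^{1/2}(1+\Gamma h)$ with $h$ smooth. Off the diagonal, $PF_0$ agrees with a smooth function which vanishes to infinite order on the diagonal.

Every symmetric tensor is a sum of products of trace-free tensors with powers of the metric. By induction on the order, we can thus write
\[
P=\sum_{l+2j\le2m}(T_{l,j}\cdot\nabla^l)\,\Delta^j
\]
with trace-free symmetric $l$-tensor fields $T_{l,j}$. Let $w$ be the largest value of $l+j$ for which $T_{l,j}\not\equiv0$ on $V$. Choose $x_0\in V$ at which some $T_{l,j}$ with $l+j=w$ is nonzero. A nonzero harmonic polynomial is not divisible by the irreducible polynomial $\langle v,v\rangle$. Hence $T_{l,j}(v,\dots,v)\ne0$ for a dense set of null vectors $v$ at $x_0$. Fix such a vector.

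For $F=\Gamma^\alpha a$ with $a$ smooth and $\alpha\in\frac12+\mathbb Z$, define
\[
[F]_\alpha:=\sigma^{\alpha+n/2-1}\,\Theta_v^{1/2}\,a_v\in\C[[s,t]][\sigma^{-1}].
\]
Since $\Gamma_v=0$, we have $[\Gamma^{\alpha+1}a]_\alpha=0$ and $[F_0]_{1/2}=u_v$. By~\eqref{eq:Gamma},
\[
\Delta F=\alpha\Gamma^{\alpha-1}\Bigl(2\langle\nabla\Gamma,\nabla a\rangle+\bigl(2n+4\alpha-4+\langle\nabla\Gamma,\nabla\log\Theta\rangle\bigr)a\Bigr)+\Gamma^\alpha\Delta a.
\]
By~\eqref{eq:along}, the derivative $\langle\nabla\Gamma,\nabla\,\cdot\,\rangle$ acts on the series $a_v$ as $2\sigma\partial_s$. Therefore
\[
[\Delta F]_{\alpha-1}=4\alpha\,\partial_s[F]_\alpha.
\]
In $T\cdot\nabla^lF$, the lowest power of $\Gamma$ arises when each derivative produces a factor $\nabla\Gamma$. Writing $T(\gamma')$ for the series of $T(\gamma'(s),\dots,\gamma'(s))$, we obtain
\[
[T\cdot\nabla^lF]_{\alpha-l}=2^l\alpha(\alpha-1)\cdots(\alpha-l+1)\,T(\gamma')\,[F]_\alpha.
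\]

Now $PF_0=\Gamma^{1/2-w}a$ for a smooth function $a$ with zero Taylor series at $(x_0,x_0)$. Thus $[PF_0]_{1/2-w}=0$. The terms with $l+j<w$ do not contribute, and the others share the nonzero factor $\frac12(\frac12-1)\cdots(\frac12-w+1)$. Hence
\[
\sum_{l+j=w}2^{l+2j}\,T_{l,j}(\gamma')\,\partial_s^ju_v=0.
\]
The coefficients lie in $\C[[s]]$ and are not all zero, and only $j\le m$ occurs. Thus $\rk u_v\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $x_0$ be as in Proposition~\ref{prop:null}, and let $v$ be null.

If $n=3$ or $M$ is conformally flat, the Weyl tensor vanishes. With $S$ the Schouten tensor, we then have
\[
R(z,v)v=S(v,v)z+\langle v,v\rangle Sz-\langle z,v\rangle Sv-S(z,v)v.
\]
Applying this along $\gamma$, we find that $R_v^\perp=qI$ for some $q\in\C[[s]]$, with $q(0)=\Ric(v,v)/(n-2)$. By~\eqref{eq:square}, $u_v^2=\sigma j_q^{\,n-2}$, and Lemma~\ref{lem:odd} gives $q=0$. So the Ricci form at $x_0$ vanishes on the null cone, and is a multiple of the metric. As the Weyl tensor vanishes, all sectional curvatures at $x_0$ are equal. By density this holds at every point, and Schur's lemma completes the proof.

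If $M$ is locally symmetric, then $R_v^\perp$ is constant. Let $\lambda_1^2,\dots,\lambda_{n-2}^2$ be its eigenvalues. By~\eqref{eq:square}, $u_v^2=\sigma\prod_i\sin(\lambda_i\sigma)/\lambda_i$, and Lemma~\ref{lem:const} shows that all $\lambda_i$ vanish. Thus $R_v$ is nilpotent for every null $v$.

Suppose that $M$ is not flat, and let $\mathfrak a\subseteq T_{x_0}M$ be tangent to a maximal flat. The operators $R_h$, $h\in\mathfrak a$, are simultaneously diagonalizable, with eigenvalues $\pm\alpha(h)^2$ for real linear forms $\alpha$ which are not all zero. If $\dim\mathfrak a\ge2$, choose orthonormal $h_1,h_2\in\mathfrak a$ with $\alpha(h_1)\ne0$ for one of these forms. Then $v=h_1+ih_2$ is null and $R_v$ has the nonzero eigenvalue $\pm\alpha(v)^2$, a contradiction. So $M$ has rank one. A rank one symmetric space of odd dimension has constant curvature.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
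Let $\kappa_1,\dots,\kappa_m\in\cK(M)$ be distinct. Every nonempty open set contains a ball $V$ on which Theorem~\ref{thm:necessary} provides operators $P_1,\dots,P_m$ for all these values.

\textbf{Step 1: Interpolation in $\kappa$.} We invert the expansion of Subsection~\ref{sub:psido} by a Neumann series. This gives a parametrix of $K_\kappa$ with expansion $\sum_{j\ge0}\kappa^{2j}Q_j$, where $Q_j$ has order at most $2m-2j$ and does not depend on $\kappa$. By~\eqref{eq:symbol}, the symbols of these orders satisfy
\begin{equation}\label{eq:Q}
\sum_j\kappa^{2j}\sym Q_j=c_n^{-1}(|\xi|^2+\kappa^2)^m.
\end{equation}
Since parametrices are unique modulo smoothing operators, $P_i-c_n^{-1}\kappa_i^{2m}-\sum_{j<m}\kappa_i^{2j}Q_j$ has negative order.Lagrange interpolation yields differential operators $P^{(j)}$ such that
\[
P(\kappa):=c_n^{-1}\kappa^{2m}+\sum_{j<m}\kappa^{2j}P^{(j)}
\]
satisfies $P(\kappa_i)=P_i$ for all $i$. Inverting the Vandermonde matrix shows that $P^{(j)}-Q_j$ has negative order. Hence, for $x\ne y$,
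\[
E(\kappa):=e^{\kappa d}P(\kappa)e^{-\kappa d}
\]
is a polynomial in $\kappa$ of degree at most $2m$. By~\eqref{eq:Q}, the coefficient of $\kappa^{2m}$ is $c_n^{-1}(1-|\nabla d|^2)^m=0$.

If $\kappa_i>0$, Theorem~\ref{thm:necessary} gives $E(\kappa_i)=0$ and $E(-\kappa_i)=O(d^\infty)$. If $\kappa_i=0$, it gives $E(0)=E'(0)=0$. These $2m$ values determine a polynomial of degree less than $2m$. So all coefficients of $E$ are $O(d^\infty)$.

\textbf{Step 2: Transport.} Substituting $\kappa^2=\Delta-(\Delta-\kappa^2)$ to the right of each $P^{(j)}$, we write
\[
P(\kappa)=\sum_{j=0}^mA_j(\Delta-\kappa^2)^j,
\]
where the differential operators $A_j$ do not depend on $\kappa$. If $A_j\ne0$, let $l_j$ be its order on $V$, and let $a_j$ be its top order coefficient, viewed as a homogeneous polynomial on tangent vectors. Put $w:=\max_j(l_j+j)$. We have the operator identity
\[
e^{\kappa d}(\Delta-\kappa^2)e^{-\kappa d}=\Delta-\kappa B,\qquad B:=2\langle\nabla d,\nabla\,\cdot\,\rangle+\Delta d.
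\]
Thus the coefficient of $\kappa^w$ in $E$ is $(-1)^w\sum_{l_j+j=w}a_j(\nabla d)B^j1$.

Take $x=\gamma(t)$ and $y=\gamma(s)$ on a unit speed geodesic, with $s>t$, and put $u=\sigma^{m-1}\Theta(x,y)^{1/2}$. Then $\nabla d=\gamma'(s)$ and $\Delta d=2\partial_su/u$, so $B=2u^{-1}\partial_s\circ u$. By Step~1, the smooth function $\sum_{l_j+j=w}2^ja_j(\gamma'(s))\partial_s^ju$ is $O(\sigma^\infty)$ for $s>t$. Its Taylor series therefore vanishes:
\[
\sum_{l_j+j=w}2^ja_j(\gamma')\,\partial_s^ju_v=0.
\]
Choose $x_0\in V$ at which one of these $a_j$ is nonzero. For a dense set of unit vectors $v$ at $x_0$ the equation is nontrivial, and it has order at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Here $m=3$. Let $x_0$ be as in Proposition~\ref{prop:real}, let $v$ be a unit vector, and write $R:=R_v^\perp$. The series $u_v$ is symmetric, equals $\sigma^2+O(\sigma^4)$ and has rank at most three. By Lemma~\ref{lem:three}, $u_v=j_q^2$ for some $q$. Hence $\det J_R=j_q^4$ by~\eqref{eq:square}.

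The matrix $Y=(\partial_sJ_R)J_R^{-1}$ solves $\partial_sY+Y^2+R=0$, which gives Ledger's expansion
\[
Y=\frac I\sigma-\frac{R(t)}3\sigma-\frac{R'(t)}4\sigma^2-\Bigl(\frac{R''(t)}{10}+\frac{R(t)^2}{45}\Bigr)\sigma^3+O(\sigma^4).
\]
The same formula holds for $\partial_sj_q/j_q$ with $q$ in place of $R$, and $\tr Y=4\partial_sj_q/j_q$. Comparing coefficients, we obtain first $\tr R=4q$ and then $\tr R^2=4q^2$. Thus $\tr\,(R(0)-q(0)I)^2=0$. As $R(0)$ is real and symmetric, it is scalar.

So all planes containing $v$ have the same curvature. Since $v$ was arbitrary, all sectional curvatures at $x_0$ are equal. Density and Schur's lemma finish the proof.
\end{proof}

\section{Markov fields on Damek--Ricci spaces}\label{sec:DR}

\subsection{Setting}
Let $k\ge1$. We equip $\C^{2k}$ and $\C$ with their real Euclidean inner products and put
\[
[z,z']:=\sum_{j=1}^k(z_jz'_{k+j}-z_{k+j}z'_j),\qquad z,z'\in\C^{2k}.
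\]
For $\zeta\in\C$, the real linear map $I_\zeta$ defined by $\langle I_\zeta z,z'\rangle=\langle\zeta,[z,z']\rangle$ is skew-symmetric and satisfies $I_\zeta^2=-|\zeta|^2$. So this bracket is of Heisenberg type.

Let $M_k$ be the associated Damek--Ricci space~\cite{DR}, that is, the group $\C^{2k}\times\C\times(0,\infty)$ with product
\[
(z,w,a)(z',w',a')=\bigl(z+a^{1/2}z',\,w+aw'+\tfrac12a^{1/2}[z,z'],\,aa'\bigr).
\]
We use the left-invariant metric which equals $\frac14(|dz|^2+|dw|^2+da^2)$ at the identity. Thus distances are one half of those in~\cite{DR,ADY}. Here $n=4k+3$ and $m=2k+2$.

We need the following facts from~\cite{DR,ADY}. The space $M_k$ is a non-symmetric Hadamard manifold. In polar coordinates about any point, its volume density is $\sinh^{n-1}r\cosh^2r$, so that on radial functions
\begin{equation}\label{eq:radial}
\Delta=\partial_r^2+\bigl((n-1)\coth r+2\tanh r\bigr)\partial_r.
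\end{equation}
The distance between $x=(z,w,a)$ and $x'=(z',w',a')$ is given by
\begin{equation}\label{eq:dist}
\cosh^2d(x,x')=\frac{A^2+|Z|^2}{4aa'},
\end{equation}
where $A:=a+a'+\frac14|z-z'|^2$ and $Z:=w'-w-\frac12[z,z']$.

\subsection{Existence}
The following argument uses the classical positivity of Riesz measures on the Lorentz cone and of the Fock kernel. Positive definite spherical functions on Damek--Ricci spaces were studied by Di Blasio~\cite{DiBlasio}.

\begin{proposition}\label{prop:exist}
For every $\kappa\ge1$, the $\kappa$-field exists on all of $M_k$.
\end{proposition}

\begin{proof}
For $p>1$, $A>0$ and $Z\in\R^2$, the Laplace transform formula for the Lorentz cone~\cite[Chapter~VII]{FK} states that
\[
(A^2+|Z|^2)^{-p/2}=c\int_{\tau>|\zeta|}e^{-\tau A+i\langle\zeta,Z\rangle}(\tau^2-|\zeta|^2)^{(p-3)/2}\,d\tau\,d\zeta,
\]
where $c=c(p)>0$. With $A$ and $Z$ as in~\eqref{eq:dist},
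\[
e^{-\tau A+i\langle\zeta,Z\rangle}=\overline{\varphi(x)}\varphi(x')\exp\bigl(\tfrac12\tau\langle z,z'\rangle-\tfrac i2\langle I_\zeta z,z'\rangle\bigr),
\]
where $\varphi(x):=\exp(-\tau a-\frac14\tau|z|^2+i\langle\zeta,w\rangle)$. The Hermitian matrix $\tau-iI_\zeta$ has eigenvalues $\tau\pm|\zeta|>0$. So the last exponent is a positive semidefinite kernel, and by Schur's product theorem so is its exponential. By~\eqref{eq:dist}, $(\cosh d)^{-p}$ is positive semidefinite for $p>1$, and by continuity also for $p=1$.

With $\theta:=1/\cosh d$ and $\omega:=\frac12(1-\sqrt{1-\theta^2})$, we have
\[
e^{-\kappa d}=(\theta/2)^\kappa(1-\omega)^{-\kappa}.
\]
The power series of $\omega$ in $\theta^2$ has nonnegative coefficients and converges on $[0,1]$ to a value at most $\frac12$. Hence $e^{-\kappa d}$ is a convergent sum of nonnegative multiples of $(\cosh d)^{-\kappa-2j}$, $j\ge0$.
\end{proof}

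\subsection{Markov behavior}
\begin{theorem}\label{thm:DR}
For every $k\ge1$,
\[
\cK(M_k)=\Bigl\{\frac{k(k+1)}i-i:i=1,\dots,k\Bigr\}.
\]
For each of these $k$ values, the $\kappa$-field exists and is Markov on all of $M_k$.
\end{theorem}

\begin{proof}
Put $\Lambda:=-\Delta-m^2$ on $M_k$, and define the polynomials
\[
D_\kappa(\lambda):=\prod_{\ell\in\{-m,-m+2,\dots,m\}}\bigl(\lambda+(\kappa+\ell)^2\bigr),\qquad N_\kappa(\lambda):=\lambda+\kappa^2+m^2-2m.
\]

\textbf{Step 1: A rational covariance operator.} We claim that, for all $\kappa\ge0$ and $x\in M_k$,
\begin{equation}\label{eq:rational}
D_\kappa(\Lambda)k_\kappa(x,\cdot)=c_nN_\kappa(\Lambda)\delta_x.
\end{equation}
In the notation of Subsection~\ref{sub:spaceform},
\[
D_\kappa(\lambda)=p_{\kappa+1}(\lambda)\bigl(\lambda+(\kappa-m)^2\bigr)=p_{\kappa-1}(\lambda)\bigl(\lambda+(\kappa+m)^2\bigr).
\]
Let $f_\kappa:=e^{-\kappa r}\cosh r=\frac12(e^{-(\kappa+1)r}+e^{-(\kappa-1)r})$. By~\eqref{eq:hyp}, we have on $\Hy^n$
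\begin{equation}\label{eq:onH}
\begin{split}
D_\kappa(\Lambda_0)f_\kappa&=c_n\bigl[(\kappa+1)(\Lambda_0+(\kappa-m)^2)+(\kappa-1)(\Lambda_0+(\kappa+m)^2)\bigr]\delta\\
&=2\kappa c_nN_\kappa(\Lambda_0)\delta.
\end{split}
\end{equation}

We transfer this identity to $M_k$. Note that $\cosh r\,(\phi''+2\tanh r\,\phi')=(\partial_r^2-1)(\phi\cosh r)$ and $m^2-n=(m-1)^2$. With~\eqref{eq:radial}, this gives
\begin{equation}\label{eq:intertwine}
\cosh r\cdot\Lambda\phi=\Lambda_0(\phi\cosh r)
\end{equation}
for radial $\phi$. Multiplication by $\cosh r$ also preserves the value at the origin, and it carries the $L^2$-pairing of radial functions on $M_k$ to that on $\Hy^n$. So for $\kappa>0$, \eqref{eq:onH} gives~\eqref{eq:rational} on radial test functions. Since the volume density is radial, $\Delta$ commutes with averaging over spheres about $x$. Hence~\eqref{eq:rational} holds on all test functions.

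The case $\kappa=0$ follows by letting $\kappa\downarrow0$. Indeed, $k_\kappa-1/(2\kappa)\to k_0$, and $D_\kappa(\Lambda)1=D_\kappa(-m^2)=O(\kappa^2)$ because of the factors with $\ell=\pm m$.

\textbf{Step 2: Divisibility.} The polynomial $N_\kappa$ divides $D_\kappa$ if and only if
\[
2\kappa\ell=m^2-2m-\ell^2
\]
for some even $\ell$ with $|\ell|\le m$. For $|\ell|\le m-2$ the right-hand side is positive. As $\kappa\ge0$, this requires $\ell=2i$ with $1\le i\le k$, and then $\kappa=k(k+1)/i-i$. These $k$ values decrease strictly in $i$, and the last one is $1$. The case $\ell=-m$ gives $\kappa=1$ again, and $\ell=m$ gives $\kappa=-1$. Thus $N_\kappa$ divides $D_\kappa$ exactly for the values in the theorem.

\textbf{Step 3: Necessity.} Let $\kappa\in\cK(M_k)$, and let $P$ be as in Theorem~\ref{thm:necessary}. Then $P$ is a two-sided parametrix of $K_\kappa$. By~\eqref{eq:rational}, the differential operator $D_\kappa(\Lambda)-c_nN_\kappa(\Lambda)P$ is smoothing, hence zero. Write $D_\kappa=N_\kappa Q+c$ with a polynomial $Q$ and a constant $c$. Then
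\[
N_\kappa(\Lambda)\bigl(c_nP-Q(\Lambda)\bigr)=c.
\]
The left-hand side is zero or has order at least two. So $c=0$, and $N_\kappa$ divides $D_\kappa$.

\textbf{Step 4: Sufficiency.} Fix $\ell=2i$ with $1\le i\le k$. For every $\kappa>0$, define the polynomial $Q_\kappa(\lambda):=D_\kappa(\lambda)/(\lambda+(\kappa+\ell)^2)$, which has degree $m$, and the function
\[
G_\kappa:=\cS^{m-1}e^{-(\kappa+\ell)r}.
\]
Since $\kappa+\ell\ne0$, the function $G_\kappa$ is asymptotic to a nonzero multiple of $r^{2-n}$ as $r\downarrow0$.

If $\kappa\notin\mathbb Z$, then~\eqref{eq:span} shows that $f_\kappa=\cS^{m-1}g$, where $g$ is a linear combination of the functions $e^{-(\kappa+\ell')r}$ with $\ell'\in\{-m,-m+2,\dots,m\}$. The operator $Q_\kappa(-\partial_r^2)$ annihilates those with $\ell'\ne\ell$. By~\eqref{eq:shift}, therefore,
\begin{equation}\label{eq:multiple}
Q_\kappa(\Lambda_0)f_\kappa\in\R\,G_\kappa\qquad\text{on }\{r>0\}.
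\end{equation}
Both functions depend continuously on $\kappa$ and $G_\kappa\ne0$, so~\eqref{eq:multiple} holds for all $\kappa>0$.

Now let $\kappa=k(k+1)/i-i$, so that $D_\kappa=N_\kappa Q_\kappa$. By~\eqref{eq:rational}, the distribution
\[
h:=Q_\kappa(\Lambda)k_\kappa(x,\cdot)-c_n\delta_x
\]
solves the elliptic equation $N_\kappa(\Lambda)h=0$, and is thus smooth. By~\eqref{eq:intertwine} and~\eqref{eq:multiple}, it is a multiple of $G_\kappa/\cosh r$ for $r>0$. As $G_\kappa$ is unbounded near zero, $h=0$. The field exists on $M_k$ by Proposition~\ref{prop:exist}, and it is Markov by Proposition~\ref{prop:sufficient} with $P=c_n^{-1}Q_\kappa(\Lambda)$.
\end{proof}

\subsection{Remarks on the remaining cases}
The smallest example has dimension seven. On $M_1$ the Markov covariance is $\frac12e^{-d}$, and it is inverted by
\[
c_7^{-1}(\Delta-9)(\Delta+7)(\Delta+15)^2.
\]
Theorem~\ref{thm:DR} also shows that Theorem~\ref{thm:five} has no extension to all dimensions with a fixed finite number of parameters.

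The rank bounds alone cannot give rigidity in dimension seven. For every unit vector $v$ of $M_1$,
\[
u_v=\sinh^3\sigma\cosh\sigma=\tfrac18(\sinh4\sigma-2\sinh2\sigma)
\]
has rank $4=m$, although $\cK(M_1)=\{1\}$. Moreover, $0\notin\cK(M_k)$ for all $k$. We have not decided whether $0\in\cK(M)$ forces constant curvature in odd dimensions $n\ge5$, nor whether one value of $\kappa$ suffices in Theorem~\ref{thm:five}.

\appendix
\section{Auxiliary results}\label{app}

\begin{lemma}\label{lem:odd}
Let $q\in\C[[s]]$ and let $l\ge0$ be an integer. If $\sigma j_q^{2l+1}=u^2$ for a series $u$ of finite rank, then $q=0$.
\end{lemma}

\begin{proof}
Let $\mathbb F:=\C((s))$ and $\mathcal R:=\mathbb F\otimes_\C\mathbb F$. Writing $t$ for the second variable, we embed $\mathcal R$ in $\C[[s,t]][(st)^{-1}]$. So $\mathcal R$ is an integral domain, and it contains $u$. For nonconstant $z\in\mathbb F$,
\[
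\mathcal R/(z(s)-z(t))=\mathbb F\otimes_{\C(z)}\mathbb F.
\]
This ring is reduced, because field extensions in characteristic zero are separable. In it, $f\otimes1=1\otimes f$ holds only for $f\in\C(z)$. Consequently:
\begin{enumerate}
\item[(i)] if $z(s)-z(t)$ divides $a^2$ in $\mathcal R$, then it divides $a$;
\item[(ii)] if $z(s)-z(t)$ divides $f(s)-f(t)$ in $\mathcal R$, then $f\in\C(z)$.
\end{enumerate}

Let $y_1=1+O(s^2)$ and $y_2=s+O(s^3)$ solve $y''+qy=0$, and put $z:=y_2/y_1$. Then $j_q=y_1(s)y_1(t)(z(s)-z(t))$, and $y_1(s)y_1(t)$ is a unit of $\mathcal R$. Applying (i) $l$ times and cancelling $j_q^2$ each time, we find $a\in\mathcal R$ with $a^2=\sigma j_q$.

By (i), $j_q$ divides $a$, and hence it divides $\sigma$. By (i) with $s$ in place of $z$, $\sigma$ divides $a$, and hence it divides $j_q$. Now (ii) gives $\C(z)=\C(s)$, so $z$ is a M\"obius function of $s$. Since $z=s+O(s^3)$, we have $z=s$. From $z'=y_1^{-2}$ we obtain $y_1=1$, and so $q=0$.
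\end{proof}

\begin{lemma}\label{lem:const}
Let $m\ge2$ be an integer and let $u\in\C[[\sigma]]$ satisfy
\[
u^2=\sigma\prod_{i=1}^{2m-3}\frac{\sin(\lambda_i\sigma)}{\lambda_i},\qquad\lambda_i\in\C,
\]
where a factor with $\lambda_i=0$ is read as $\sigma$. If $u(s-t)$ has rank at most $m$, then all $\lambda_i$ vanish.
\end{lemma}

\begin{proof}
The derivatives of $u$ span a space of dimension at most $m$. Hence $u=\sum_{\mu\in F}g_\mu(\sigma)e^{\mu\sigma}$ with nonzero polynomials $g_\mu$ and $\sum_{\mu\in F}(\deg g_\mu+1)\le m$.

Exponential polynomials form a polynomial ring in $\sigma$ over the integral domain spanned by the functions $e^{\mu\sigma}$. In this ring $\sigma$ is prime and divides $u^2$, so it divides every $g_\mu$. Thus $u/\sigma$ solves a monic differential equation with constant coefficients of order $\sum_\mu\deg g_\mu$. It is nonzero and vanishes to order $m-2$ at the origin, so this order is at least $m-1$.

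It follows that $F$ has one element. Therefore $u^2$ has only finitely many zeros in $\C$, which forces all $\lambda_i$ to vanish.
\end{proof}

\begin{lemma}\label{lem:three}
Let $u\in\C[[s,t]]$ be symmetric, with $u=\sigma^2+O(\sigma^4)$ and $\rk u\le3$. Then $u=j_q^2$ for some $q\in\C[[s]]$.
\end{lemma}

\begin{proof}
The coefficients of $t^0,t^1,t^2$ in $u$ have orders $2,1,0$ in $s$. They therefore span all coefficients of $u$, and their Wronskian is a unit of $\C[[s]]$. So $u$ is annihilated by an operator $\partial_s^3+b_2\partial_s^2+b_1\partial_s+b_0$ with $b_i\in\C[[s]]$.

Write $u=\sigma^2+\alpha(s)\sigma^4+\beta(s)\sigma^5+O(\sigma^6)$. Symmetry gives $\beta=-\alpha'/2$. The coefficients of $\sigma^0,\sigma^1,\sigma^2$ in the differential equation give
\[
b_2=0,\qquad b_1=-12\alpha,\qquad b_0=-36\alpha'-60\beta=-6\alpha'.
\]
With $q:=-3\alpha$, the operator is $\partial_s^3+4q\partial_s+2q'$. It annihilates every product of two solutions of $y''+qy=0$, and in particular $j_q^2$. Both $u$ and $j_q^2$ have the Cauchy data $(0,0,2)$ at $s=t$, so they are equal.
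\end{proof}

\end{document}
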